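# Exact stability zones for discrete breathers in a forced–damped chain

Claude

*Autonomous unpublished manuscript*

The stability problem for symmetric one-site discrete breathers (DBs) in a periodically forced chain with inelastic on-site impacts is solved analytically, throughout the attenuation zone and for any restitution coefficient $0<k<1$. The number of unstable Floquet multipliers is obtained explicitly for the infinite chain and for every finite ring. In the infinite chain the linear criterion implies nonlinear asymptotic stability, although only one particle is damped. The stability zone of a ring is a single strip adjacent to the pitchfork line. In general, it does not approach the zone of the infinite chain as the ring grows.

PACS numbers: 05.45.Yv, 63.20.Pw, 63.20.Ry

Discrete breathers are time-periodic, spatially localized motions of nonlinear lattices, observed in many mechanical, electrical and magnetic systems [1]. In experiments they are usually sustained by forcing against damping. If every site is damped, stability can be continued from the limit of uncoupled oscillators [2]. If the bulk is undamped, the phonon band stays on the unit circle and the problem is more delicate. For Hamiltonian lattices, some instabilities are known to fade with growing size [3], and asymptotic stability has been proved in certain weakly coupled chains [4].

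Gendelman [5], building on the conservative solution [6], found exact forced–damped DBs in a linear chain with inelastic impact constraints. The construction was later extended to on-site springs [7], finite rings and multibreathers [8], and asymmetric constraints [9]. In these works the monodromy matrix is explicit, but the stability maps come from its eigenvalues, computed numerically for a finite number of particles. The maps show a pitchfork line and a non-monotonic Neimark–Sacker line.

This Letter derives the stability boundaries of the DB of [5] exactly, with no assumption of weak coupling or weak damping, and proves nonlinear stability in the infinite chain. The tools are classical: periodic Green functions of vibro-impact theory [10], root counting of Hermite–Biehler and Nyquist type [11], Kato smoothing [12], and a small-gain argument.

The model is

$$\ddot u_n+(Ku)_n=F(t),\qquad (Ku)_n=\gamma(2u_n-u_{n-1}-u_{n+1}),\qquad F(t+\pi)=-F(t), \tag{1}$$

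with $F\in C^1$. When $|u_n|=1$, the velocity $\dot u_n$ is replaced by $-k\dot u_n$. The lattice is either infinite or a ring of $N\ge2$ particles. Throughout,

$$0<k<1,\qquad q=\frac{1-k}{1+k},\qquad 0<\Omega=2\sqrt\gamma<1 .$$

Let $e_n$ be the unit vector at site $n$. Angular brackets denote the average over phonon frequencies,

$$\langle g(\omega)\rangle=(e_0,g(\sqrt K)e_0)=\frac1N\sum_{j=0}^{N-1}g\Big(\Omega\sin\frac{\pi j}N\Big)\quad\text{or}\quad\frac1\pi\int_0^\pi g(\Omega\sin\theta)\,d\theta . \tag{2}$$

We count time from an impact at $u_0=1$. Let $\ddot f=F$ and $f(t+\pi)=-f(t)$. After summation of its Fourier series, the DB of [5] reads

$$u_n^*(t)=f(t)+p\left(e_n,\frac{\sin\big(\sqrt K(\pi/2-t)\big)}{\sqrt K\cos(\pi\sqrt K/2)}\,e_0\right),\quad 0\le t\le\pi,\qquad u^*(t+\pi)=-u^*(t). \tag{3}$$

Here $2p>0$ is the momentum transferred at each impact. The impact conditions are $f(0)=1-p\chi$ and $\dot f(0)=qp$, where $\chi=\langle\omega^{-1}\tan(\pi\omega/2)\rangle$. We work inside the zone of existence, that is, $|u_0^*|<1$ between impacts and $\sup_{n\ne0,t}|u_n^*|<1$.

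The particle hits the wall with velocity $V=2p/(1+k)$ and acceleration $w=\ddot u_0^*(-0)$. The saltation matrix $\mathbf S$ [5] acts only on the displacement and velocity of site 0, through the block

$$\mathbf S_0=\begin{pmatrix}-k&0\\-\kappa(1+k)^2/2&-k\end{pmatrix},\qquad \kappa=-\frac wp . \tag{4}$$

The forcing therefore enters the linear problem only through $\kappa$. We put

$$\sigma=\Big\langle\omega\tan\frac{\pi\omega}2\Big\rangle,\qquad \kappa_P=-\Big\langle\omega\cot\frac{\pi\omega}2\Big\rangle,\qquad \kappa_F=\sigma+\frac{q^2}\chi .$$

For harmonic forcing, $f=a\cos(t+\varphi)$, Eq. (3) gives $\kappa=1/p-\chi+\sigma$ and

$$a=\frac{\sqrt{(\kappa-\sigma)^2+q^2}}{\kappa-\sigma+\chi}. \tag{5}$$

This converts every threshold in $\kappa$ into a threshold in amplitude. The function (5) decreases up to $\kappa=\kappa_F$ and increases afterwards, so $\kappa_F$ is the fold at which the two branches of [5] meet.

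Let $\mathbf L$ be the free evolution over time $\pi$, and let $\mathbf M=\mathbf{SL}$. The monodromy matrix is $\mathbf M^2$. We call the eigenvalues $\mu$ of $\mathbf M$ multipliers and denote by $n_u$ the number with $|\mu|>1$, counted with multiplicity. Set

$$z=\frac{\mu+\mu^{-1}}2,\qquad \zeta=\frac{\mu-\mu^{-1}}2,\qquad c=\cos\pi\omega,\qquad h_\pm(c)=\omega^{\pm1}\sin\pi\omega .$$

Summing a geometric series for each phonon, one finds that for $|\mu|>1$ the site-0 block of $I+2\sum_{j\ge1}\mu^{-j}\mathbf L^j$ is

$$\Gamma=\begin{pmatrix}\zeta m&m_-\\-m_+&\zeta m\end{pmatrix},\qquad m=\Big\langle\frac1{z-c}\Big\rangle,\qquad m_\pm=\Big\langle\frac{h_\pm(c)}{z-c}\Big\rangle . \tag{6}$$

The difference $\mathbf M-\mathbf L$ has rank two, and

$$(I-\mathbf S_0)^{-1}(I+\mathbf S_0)=\begin{pmatrix}q&0\\-\kappa&q\end{pmatrix}.$$

Hence

$$\begin{gathered}\det\big[(\mu-\mathbf M)(\mu-\mathbf L)^{-1}\big]=\det\frac{I+\mathbf S_0+(I-\mathbf S_0)\Gamma}2=\frac{(1+k)^2}4E(\mu),\\ E=(q+\zeta m)^2+m_-(m_++\kappa).\end{gathered} \tag{7}$$

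The spectrum of $\mathbf L$ lies on the unit circle, so the unstable multipliers are exactly the zeros of $E$ in $|\mu|>1$. In this region $m_-\ne0$. Indeed, $h_->0$, so $\operatorname{Im}m_-\neq0$ for non-real $z$, while for real $|z|>1$ all contributions have one sign. The stability problem is thus reduced to the scalar equation

$$\Phi(\mu)=\kappa,\qquad \Phi=-m_+-\frac{(q+\zeta m)^2}{m_-},\qquad E=m_-(\kappa-\Phi). \tag{8}$$

We solve it first for a ring. Perturbations odd in $n$ vanish at site 0. They evolve freely, also in the nonlinear problem, and remain bounded. The even perturbations involve $d=\lfloor N/2\rfloor+1$ frequencies, with $1=c_0>c_1>\dots>c_{d-1}>-1$. The function $m(z)$ has exactly $d-1$ zeros $z_j\in(c_j,c_{j-1})$, all simple. We add $z_0=1$ and $z_d=-1$, and define on $[-1,1]$

$$U_\pm(z)=\Big\langle\frac{h_\pm(z)-h_\pm(c)}{z-c}\Big\rangle=\Big\langle\int_0^1h_\pm'\big(c+t(z-c)\big)dt\Big\rangle,\qquad \Lambda=U_++\frac{q^2}{U_-}. \tag{9}$$

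The function $\Lambda$ is strictly decreasing. To see this, write

$$1-\theta\cot\theta=\sum_{n\ge1}b_n\theta^{2n},\qquad b_n=2\sum_{l\ge1}(\pi l)^{-2n}.$$

Then

$$h_-'(\cos\theta)=\pi\sum_{n\ge0}b_{n+1}\theta^{2n},\qquad h_+'(\cos\theta)=-\frac2\pi+\frac1\pi\sum_{n\ge1}b_n\theta^{2n}. \tag{10}$$

Since $b_1=1/3$ and $0<\pi^2b_{n+1}<b_n$, we have $h_-'\ge\pi/3$ and $h_+''<h_-''<0$. Therefore $U_-\ge\pi/3>q$ and $U_+'<U_-'<0$, which gives $\Lambda'<U_+'-U_-'<0$.

Moreover, $U_+(1)=\kappa_P$ and $\Lambda(-1)=\kappa_F$. The numbers $\kappa_j=\Lambda(z_j)$, $1\le j\le d$, are consequently ordered:

$$\kappa_P<\kappa_1<\dots<\kappa_{d-1}<\kappa_d=\kappa_F .$$

Let $\kappa$ differ from all these values, and put $\Pi(z)=\prod_j(z-c_j)$. By (7), on the even subspace $\mu^{-d}\det(\mu-\mathbf M)$ is a positive multiple of $\Pi E$. For $\mu=e^{i\theta}$ and $0\le\theta\le\pi$,

$$\operatorname{Im}(\Pi E)=2q\sin\theta\;\Pi(z)m(z).$$

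This vanishes only at $z_0,\dots,z_d$ and has sign $(-1)^j$ between $z_j$ and $z_{j+1}$. Let $\epsilon_j$ be the sign of $(-1)^j\Pi E$ at $z_j$.

For $1\le j\le d$, either $m(z_j)=0$ or $\zeta=h_\pm(z_j)=0$. In both cases $\zeta m=0$ and $m_\pm=-U_\pm$, so $E=U_-(\kappa_j-\kappa)$. Since $\Pi(z_j)$ has sign $(-1)^j$, we get $\epsilon_j=\operatorname{sgn}(\kappa_j-\kappa)$.

As $\mu\downarrow1$, the product $\Pi m_-$ has a positive limit. The zero frequency gives $(q+\zeta m)^2/m_-\to2/(\pi N)$, while $-m_+\to\kappa_P+2/(\pi N)$. Thus $\Phi\to\kappa_P$ and $\epsilon_0=\operatorname{sgn}(\kappa-\kappa_P)$.

In particular, no even multiplier lies on the unit circle. Between $z_j$ and $z_{j+1}$ the argument of $\Pi E$ changes by $\pi(\epsilon_j+\epsilon_{j+1})/2$. By the argument principle, the total change equals $\pi(d-n_u)$. With $[\,\cdot\,]$ equal to 1 for a true statement and 0 otherwise, we obtain the first result.

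***(I)*** *In a ring of any size $N\ge2$, for $\kappa\notin\{\kappa_P,\kappa_1,\dots,\kappa_d\}$,*

$$n_u=[\kappa<\kappa_P]+2\sum_{j=1}^{d-1}[\kappa>\kappa_j]+[\kappa>\kappa_F]. \tag{11}$$

*The DB is stable for $\kappa_P<\kappa<\kappa_1$, where even perturbations decay exponentially. It is unstable whenever $n_u>0$.*

The nonlinear assertions follow by linearization, since the half-period map is smooth near the DB. At $\kappa_P$ a multiplier passes through $+1$, which is the pitchfork line. At $\kappa_1$ a pair leaves the circle at $\mu=e^{\pm i\arccos z_1}$, which is the Neimark–Sacker line.

The count uses only the fact that finitely many frequencies from $[0,1)$ enter (2) with positive weights. It therefore holds for a one-site DB in any finite lattice with such a spectrum. If zero is not among these frequencies, as with on-site springs [7, 8], Eq. (8) shows that $\kappa_P$ must be lowered by $q^2/\langle\omega^{-1}\cot(\pi\omega/2)\rangle$.

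As $N\to\infty$ we have $z_1\to1$, and the width of the stable strip has the limit

$$\kappa_1-\kappa_P\to\frac{q^2}{U_-(1)}\le\frac{3q^2}\pi . \tag{12}$$

For comparison, $\kappa_F-\kappa_P>\sigma-\kappa_P=\langle2\omega/\sin\pi\omega\rangle\ge2/\pi$.

We now turn to the infinite chain. Write $\mu=e^{\pi s}$ with $\operatorname{Re}s\ge0$ and $|\operatorname{Im}s|\le1$, and put $s_l=s+2il$. For $\operatorname{Re}s>0$,

$$\frac2\pi\Big\langle\frac1{s^2+\omega^2}\Big\rangle=\frac1{D(s)},\qquad D(s)=\frac\pi2s\sqrt{s^2+\Omega^2},$$

where the root behaves as $s$ at infinity. The partial fraction expansion of $\coth$ gives

$$\frac{h_-(c)}{z-c}=\frac2\pi\sum_l\frac1{s_l^2+\omega^2},\qquad \frac\zeta{z-c}=\frac2\pi\sum_l\frac{s_l}{s_l^2+\omega^2}.$$

All sums over $l$ are symmetric, and a prime will mean $l\ne0$. Using $h_+=\omega^2h_-$ and separating the term $l=0$, we get

$$\begin{gathered}m_-=\frac1D+\alpha_0,\qquad \zeta m=\frac sD+\alpha_1,\qquad -m_+=\frac{s^2}D+\alpha_2,\\ \alpha_0={\sum}'\frac1{D(s_l)},\qquad \alpha_1={\sum}'\frac{s_l}{D(s_l)},\qquad \alpha_2={\sum}'\Big(\frac{s_l^2}{D(s_l)}-\frac2\pi\Big)-\frac2\pi .\end{gathered} \tag{13}$$

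The functions $\alpha_j$ are continuous up to $\operatorname{Re}s=0$, because $|\operatorname{Im}s_l|\ge1>\Omega$ for $l\neq0$. Substitution in (8) yields

$$\Phi=\alpha_2+\frac{s^2\alpha_0-2s(q+\alpha_1)-D(q+\alpha_1)^2}{1+D\alpha_0}. \tag{14}$$

Consider the unit circle, $s=i\nu$ with $0\le\nu\le1$. The denominator in (14) equals 1 at $\nu=0$ and $\nu=\Omega$. Elsewhere it equals $Dm_-$, which is nonzero: $\operatorname{Im}m_-\ne0$ in the band $0<\nu<\Omega$, and $m_-<0$ in the gap $\nu>\Omega$.

So $\Phi$ is continuous for $|\mu|\ge1$ and analytic outside the circle, with a simple pole at infinity. Its end values are $\Phi(1)=\alpha_2(0)=\kappa_P$ and $\Phi(-1)=\kappa_F$. At the band edge $\operatorname{Im}\Phi=-2q\Omega<0$. For $\Omega<\nu<1$ one has $\operatorname{Im}\Phi=-2q\sin(\pi\nu)\,m/m_-<0$.

Inside the band, let $\nu_l=\nu+2l$ and $G(\nu)=(\nu^4-\Omega^2\nu^2)^{-1/2}$, and define

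$$\begin{gathered}R=\frac2{\pi\sqrt{\Omega^2-\nu^2}},\qquad P=\frac{2\nu}\pi{\sum}'G(\nu_l),\\ Q=-\frac2\pi{\sum}'\nu_lG(\nu_l),\qquad T=\frac2\pi\Big({\sum}'\big(\nu_l^2G(\nu_l)-1\big)-1\Big).\end{gathered} \tag{15}$$

Here $R$, $P$ and $Q$ are positive; for $Q$ this is seen by pairing $l$ with $-l$. Equations (8) and (13) give

$$\begin{gathered}\Phi=T+i\nu R+\frac{\nu(q+R+iQ)^2}{P+iR},\\ \operatorname{Im}\Phi=-\frac{\nu R}{P^2+R^2}\left\{\Big(q+R-\frac{PQ}R\Big)^2-\frac{(R^2+P^2)(R^2+Q^2)}{R^2}\right\}.\end{gathered} \tag{16}$$

The quadratic in braces has one negative root in $q$ and one positive root, which we call $q_*(\nu)$. Hence $\operatorname{Im}\Phi$ has the sign of $q_*(\nu)-q$. Where $\Phi$ is real, its value $\Psi(\nu)$ is found by multiplying the first line of (16) by $P+iR$ and taking imaginary parts. Explicitly,

$$q_*(\nu)=\frac{\sqrt{(R^2+P^2)(R^2+Q^2)}+PQ}R-R,\qquad \Psi(\nu)=T+\nu P+2\nu Q\Big(1+\frac qR\Big). \tag{17}$$

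The function $q_*$ is analytic in the band and tends to zero at both ends. The equation $q_*(\nu)=q$ therefore has finitely many roots. Let $\nu^{(1)}<\dots<\nu^{(2J)}$ be those at which $q_*-q$ changes sign, and put $\Psi_j=\Psi(\nu^{(j)})$. We call $\kappa$ *critical* if it equals $\kappa_P$, $\kappa_F$, or $\Psi(\nu)$ at any root.

For non-critical $\kappa$, let $\epsilon_0,\dots,\epsilon_{2J+1}$ now be the signs of $\kappa_P-\kappa,\ \Psi_1-\kappa,\dots,\Psi_{2J}-\kappa,\ \kappa_F-\kappa$. As $\nu$ runs from 0 to 1, the successive arcs of $\Phi-\kappa$ lie alternately in the closed lower and upper half-planes, starting with the lower one. Arc number $j=0,\dots,2J$ changes the argument by $(-1)^j\pi(\epsilon_{j+1}-\epsilon_j)/2$. Because of the pole at infinity, the total change equals $\pi(1-n_u)$. This gives the second result.

***(II)*** *In the infinite chain, for non-critical $\kappa$,*

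$$n_u=[\kappa<\kappa_P]+[\kappa>\kappa_F]+2\sum_{j=1}^J\big([\kappa<\Psi_{2j}]-[\kappa<\Psi_{2j-1}]\big). \tag{18}$$

*The Neimark–Sacker boundary is given parametrically by $q=q_*(\nu)$, $\kappa=\Psi(\nu)$. If $q>q_c(\gamma)=\max_\nu q_*(\nu)$, it is absent, and $n_u=0$ in the whole interval $\kappa_P<\kappa<\kappa_F$.*

The threshold $q_c$ is sharp. For $q<q_c$, the function $\operatorname{Im}\Phi$ takes both signs in the connected domain $|\mu|>1$, $\operatorname{Im}\mu>0$, so it vanishes somewhere in that domain. Since $\Phi$ is an open map, non-real unstable multipliers exist for an interval of $\kappa$.

This instability never touches the pitchfork line. Indeed,

$$T+\nu P+2\nu Q=\frac2\pi\Big({\sum}'\big(4l^2G(\nu_l)-1\big)-1\Big)$$

is even and convex in $\nu$, and it equals $\kappa_P$ at $\nu=0$. Therefore $\Psi>\kappa_P$.

For weak coupling the picture can be made more specific. The ratios $P/\nu$ and $Q/\nu$ are analytic in $(\nu^2,\Omega^2)$ and equal $\pi/6$ at the origin. With $X=\nu^2/\Omega^2$, Eq. (17) gives

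$$q_*=\frac{\pi^3}{36}\,\Omega^3X\sqrt{1-X}\,\big(1+O(\gamma)\big),\qquad q_c=\frac{4\pi^3}{27\sqrt3}\,\gamma^{3/2}\big(1+O(\gamma)\big). \tag{19}$$

The first error term is $O(\gamma)$ in $C^2[0,1]$. For small $\gamma$, $\ln q_*$ is thus strictly concave in $X$, and $J=1$ whenever $q<q_c$. The existence of complex multipliers forces $\Psi_1<\Psi_2$ in (18). Also $\Psi_{1,2}\to-2/\pi$ as $\gamma\to0$, whereas $\kappa_F>0$. Hence

$$\kappa_P<\Psi_1<\Psi_2<\kappa_F .$$

As the amplitude grows from the fold, the DB is stable, then unstable, and then stable again up to the pitchfork. This proves, at weak coupling, the non-monotonic behavior reported in [5].

It remains to show that (18) governs the nonlinear dynamics. Linearization alone is insufficient, since the phonon band lies on the unit circle. Assume that $\kappa$ is non-critical and $n_u=0$, so that $\Phi(\mu)\ne\kappa$ for all $|\mu|\ge1$. Below, $C$ denotes constants independent of time and of the perturbation.

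We first eliminate the non-impacting particles. Let $y=u-u^*$, $\mathbf y=(y_n)_{n\ne0}$ and $\mathbf b=e_1+e_{-1}$. Let $W^2$, with $W\geq0$, be the operator $K$ with site 0 clamped. Put $\xi=\mathbf y+iW^{-1}\dot{\mathbf y}$, and measure $Y=(y,\dot y)$ by the norm

$$\|Y\|^2=y_0^2+\dot y_0^2+\|\xi\|_{\ell^2}^2=\sum_ny_n^2+\dot y_0^2+\frac1\gamma\sum_\pm\sum_{n\ge1}\Big(\sum_{j\ge n}\dot y_{\pm j}\Big)^2. \tag{20}$$

This norm is finite for every finitely supported perturbation, and it controls all displacements and velocities. The initial data are given at $t=\pi/2$, with $\|Y\|=\varepsilon$.

As long as only site 0 impacts,

$$\dot\xi=-iW\xi+i\gamma y_0W^{-1}\mathbf b .$$

By the sine transform, the spectral density of $W^{-1}\mathbf b$ with respect to $W$ is $32\sqrt{\Omega^2-\omega^2}/(\pi\Omega^4)$. The density of $\mathbf b$ has an extra factor $\omega^2$. Both are bounded, so Plancherel's theorem and duality give

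$$\Big\|\int e^{itW}W^{-1}\mathbf b\,g(t)\,dt\Big\|_{\ell^2}\le C\|g\|_{L^2},\qquad \big\|(\mathbf b,e^{-itW}\xi)\big\|_{L^2(dt)}\le C\|\xi\|_{\ell^2}. \tag{21}$$

Solving for $\xi$, we find that between impacts

$$\ddot y_0+Zy_0=\phi,\qquad Zy_0=2\gamma y_0-\frac{\Omega^2J_2(\Omega t)}t*y_0,\qquad \|\phi\|_{L^2}\le C\varepsilon . \tag{22}$$

Here $J_2$ is the Bessel function, the convolution is causal, and $\phi$ is the force produced by the free evolution of the initial $\xi$. The kernel is bounded and decays as $t^{-3/2}$. The Laplace symbol of $Z$ satisfies $s^2+\hat Z(s)=2D(s)/\pi$.

Next we need a linear estimate. Suppose that $x=0$ for $t<0$, that $\ddot x+Zx=g$ for $t\ne j\pi$, and that

$$(x,\dot x)^{\mathsf T}(j\pi+0)=\mathbf S_0\,(x,\dot x)^{\mathsf T}(j\pi-0)+\rho_j .$$

Let $\|x\|_*^2$ be the sum of the squared $H^2$ norms of $x$ over the cells $(j\pi,j\pi+\pi)$. We claim that

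$$\|x\|_*\le C\big(\|g\|_{L^2}+\|\rho\|_{\ell^2}\big). \tag{23}$$

With respect to the cell number, the problem is a causal convolution equation. Its symbol

$$\mathcal T(\mu)=\sum_{j\ge0}\mathcal T_j\mu^{-j}:\ H^2(0,\pi)\to L^2(0,\pi)\times\mathbb C^2$$

converges absolutely for $|\mu|\ge1$. The operator $\mathcal T_0$ describes a Volterra initial value problem and is invertible. The difference $\mathcal T(\mu)-\mathcal T_0$ is compact. So $\mathcal T(\mu)$ is invertible whenever its kernel is trivial.

An element of the kernel extends to a homogeneous solution on the whole line with $x(t+\pi)=\mu x(t)$. Let $A$ and $B$ be the jumps of $x$ and $\dot x$ at $t=0$, and let $x_l=\frac2\pi\int_0^\pi xe^{-s_lt}dt$. The equation gives $D(s_l)x_l=s_lA+B$.

A Fourier series converges to the mean value at a jump. The saltation condition therefore reads $\sum x_l=-qA$ and $\sum(s_lx_l-2A/\pi)=\kappa A-qB$. Eliminating $x_l$ for $l\ne0$, we obtain

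$$\begin{pmatrix}D&-s&-1\\1&q+\alpha_1&\alpha_0\\s&\alpha_2-\kappa&q+\alpha_1\end{pmatrix}\begin{pmatrix}x_0\\A\\B\end{pmatrix}=0. \tag{24}$$

By (14), the determinant equals $(1+D\alpha_0)(\kappa-\Phi)$. It is nonzero for all $|\mu|\ge1$, including the band edges, so $x=0$.

Thus $\mathcal T^{-1}$ is continuous on the compact set $\{|\mu|\ge1\}\cup\{\infty\}$ and analytic in its interior. Parseval's identity now proves (23). By causality, (23) also holds on any finite time interval, with the same constant.

We return to the nonlinear problem. Suppose that $\|Y(j\pi-\pi/2)\|\le\delta$ for $1\le j\le j_*$, with $\delta$ small. The free flow is bounded on $\ell^\infty$ over a half-period. The velocities $V$ and $-kV$ are nonzero, and the DB has no other contact with the walls. Hence each interval $|t-j\pi|\le\pi/2$, $1\le j\le j_*$, contains exactly one impact. It occurs at site 0, at a time $t_j=j\pi+\tau_j$, with momentum transfer $2p_j$. On this interval

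$$|\tau_j|+|p_j-p|+\sup_n|y_n|\le C\delta .$$

To move the impacts back to the times $j\pi$, let $\Theta$ be the step function and put

$$\eta(t)=\sum_j(-1)^j2p_j(t-t_j)\big(\Theta(t-j\pi)-\Theta(t-t_j)\big),\qquad x=y_0-\eta .$$

Then $x$ is continuously differentiable away from the times $j\pi$, and there it obeys $\ddot x+Zx=\phi-Z\eta$. At $t=j\pi$ the jumps of $x$ and $\dot x$ are $(-1)^j2p_j\tau_j$ and $(-1)^j2(p-p_j)$. In addition, $\|\eta\|_{L^2}^2\le C\sum|\tau_j|^3$.

Take $j$ even; the odd case is symmetric. Remove the kinks by adding $2p_j(t-t_j)_+$ to $u_0$ and $2p(t-j\pi)_+$ to $u_0^*$. The resulting functions $\tilde u$ and $\tilde u^*$ have Lipschitz second derivatives on $|t-j\pi|\le\pi/2$. Their difference equals $x$ for $t<j\pi$, and its first two derivatives are $O(\delta)$. Expand the impact conditions $\tilde u(t_j)=1$ and $2p_j=(1+k)\dot{\tilde u}(t_j)$ about $j\pi$:

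$$\begin{gathered}V\tau_j+x(j\pi-0)=O(\delta|\tau_j|),\\ 2(p_j-p)=(1+k)\big(\dot x(j\pi-0)+w\tau_j\big)+O(\delta|\tau_j|).\end{gathered} \tag{25}$$

It follows that $|\tau_j|\le C|x(j\pi-0)|$, and that $x$ obeys the saltation rule (4) with errors $|\rho_j|\le C\delta|\tau_j|$. In particular, $\|\tau\|_{\ell^2}\le C\|x\|_*$.

To remove the initial values of $x$, subtract a smooth function of size $O(\varepsilon)$ on $t\ge\pi/2$ that vanishes for $t\ge3\pi/4$. Continue the difference by zero to earlier times. Estimate (23), applied up to $t_*=j_*\pi+\pi/2$, gives

$$\|x\|_*\le C\varepsilon+C\sqrt\delta\,\|x\|_* . \tag{26}$$

Fix $\delta$ so small that $C\sqrt\delta\le1/2$. Then $\|x\|_*$, $\|\tau\|_{\ell^2}$ and $\|y_0\|_{L^2}$ are $O(\varepsilon)$, uniformly in $j_*$. The first inequality in (21) yields $\|Y(t_*)\|\le C\varepsilon$, which is below $\delta$ for small $\varepsilon$. By induction on $j_*$, the bounds hold for all times.

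Since $\|x\|_*<\infty$ and $\tau_j\to0$, we have $y_0(t)\to0$. By (21), $e^{itW}\xi(t)$ converges in $\ell^2$ to some $\xi_+$. Finally, $\|e^{-itW}\xi_+\|_{\ell^\infty}\to0$. For vectors whose sine transforms are smooth and compactly supported in $(0,\pi)$, this is van der Corput's estimate, because $(\Omega\sin\frac\theta2)''\ne0$ there. It extends to all of $\ell^2$ by density.

If instead $n_u>0$, the unstable eigenvector decays exponentially in $n$ and has finite norm (20). The generator of the free flow is bounded in this norm. The half-period map, composed with $u\to-u$, is therefore $C^2$ near the DB, and its derivative is conjugate to $-\mathbf M$. A fixed point of a continuous map $Y\mapsto\mathcal MY+O(\|Y\|^2)$ of a Banach space is unstable if the bounded operator $\mathcal M$ has spectral radius above 1 [13]. This completes the third result.

***(III)*** *Let the chain be infinite and $\kappa$ non-critical. If (18) gives $n_u>0$, the DB is nonlinearly unstable in the norm (20). If it gives $n_u=0$, then for every perturbation of sufficiently small norm $\varepsilon$ only particle 0 ever impacts, once per half-period, and*

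$$\sup_{j\ge0}\|Y(j\pi+\pi/2)\|+\Big(\sum_j\tau_j^2\Big)^{1/2}\le C\varepsilon,\qquad \lim_{t\to\infty}\sup_n|u_n(t)-u_n^*(t)|=0 .$$

Harmonic forcing shows how different (I) and (II) are. As $\gamma\to0$,

$$\kappa_P\to-\frac2\pi,\qquad \kappa_1\to\frac{3q^2-2}\pi,\qquad \kappa_F\to\frac{2q^2}\pi .$$

For $k=0.8$, Eq. (5) gives, to three decimals, the limiting stable range $0.071<a<0.692$ for the infinite chain. For any ring it gives only $0.671<a<0.692$. These ranges lie inside the zone of existence. Indeed, $a<\min(1,p)$ there, so (3) shows that $u_0^*$ is monotonic between impacts and that $|u_n^*|\le a+O(\gamma)$ for $n\ne0$.

Result (I) also corrects the reading of finite-ring computations. The case $N=400$, $k=0.8$, $\gamma=0.09$, $a=0.2$ is presented as stable in the arXiv version of [5]. Here $\chi\le\tan(0.3\pi)/0.6<2.3$ and $p\chi\le1+a$, so

$$\kappa-\kappa_P\ge\frac2\pi-\frac\chi6>0.24 .$$

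On the other hand, $|h_+''|<1$ on $[\cos0.6\pi,1]$, and $1-z_1<(\pi^2\Omega/N)^2/2$. Hence

$$\kappa_1-\kappa_P\le\frac{3q^2}\pi+1-z_1<0.012 .$$

This ring lies far outside its stable strip.

Such an instability is easy to overlook. The ring averages (2) are Riemann sums, so $E$ converges as $N\to\infty$, uniformly on $|\mu|\ge1+\delta$ for every $\delta>0$. If the infinite chain has $n_u=0$, Hurwitz's theorem shows that all unstable multipliers of the ring approach the unit circle. Finite-size instabilities of this kind were described for Hamiltonian DBs in [3]. In the present model, by (12), they occupy most of the interval $(\kappa_P,\kappa_F)$ when the impacts are nearly elastic.

In summary, the stability of the symmetric one-site DB is determined by the explicit counts (11) and (18), at the nonlinear as well as the linear level, everywhere except at the threshold values themselves. The infinite chain radiates small perturbations away and returns to the DB, whereas an undamped ring supports a stable DB only in the strip $\kappa_P<\kappa<\kappa_1$. We have not determined whether the bifurcations are sub- or supercritical. Nor have we shown that $J\le1$ beyond weak coupling, although (18) holds for any $J$.
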